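\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the point-line incidence bound in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that $m$ points and $n$ lines in $\R^4$, with at most
$q$ lines in any hyperplane or quadric and at most $s$ lines in any 2-flat,
determine
$O(m^{2/5}n^{4/5}+m^{1/2}n^{1/2}q^{1/4}+m^{2/3}n^{1/3}s^{1/3}+m+n)$
incidences. Sharir and Solomon proved this for $m\le n^{6/7}$ and for
$m\ge n^{5/3}$, and with an extra factor $2^{c\sqrt{\log m}}$ in between.
The present proof covers all $m$ and $n$ without that factor. It uses a single
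polynomial partition and no induction, and treats the zero set of the
partitioning polynomial by elementary computations with Taylor series.
\end{abstract}

\section{Introduction}

For a set $P$ of $m$ points and a set $L$ of $n$ lines, write $I(P,L)$ for the
number of \emph{incidences}, the pairs $(p,\ell)\in P\times L$ with
$p\in\ell$. Szemer\'edi and Trotter~\cite{ST} showed that
$I(P,L)=O(m^{2/3}n^{2/3}+m+n)$ in the real plane, and that is best possible.
To do better in higher dimensions one has to keep the lines from gathering in a
plane. In three dimensions this is the only restriction needed.

\begin{theorem}[Guth and Katz~\cite{GK}]\label{th:gk}
If $P$ consists of $m$ points and $L$ of $n$ lines in $\R^3$, and every plane
contains at most $s$ of the lines, then
$I(P,L)=O(m^{1/2}n^{3/4}+m^{2/3}n^{1/3}s^{1/3}+m+n)$.
\end{theorem}

Our subject is the four-dimensional counterpart. A \emph{quadric} is the zero
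set of a polynomial of degree two.

\begin{theorem}\label{th:main}
Let $P$ consist of $m$ points and $L$ of $n$ lines in $\R^4$. Suppose that
{\rm(i)} at most $q$ of the lines lie in any hyperplane or quadric, and
{\rm(ii)} at most $s$ of them lie in any 2-flat. Then, with an absolute
constant $A$,
\begin{equation}\label{eq:main}
I(P,L)\le A\left(m^{2/5}n^{4/5}+m^{1/2}n^{1/2}q^{1/4}
+m^{2/3}n^{1/3}s^{1/3}+m+n\right).
\end{equation}
For all $m$ and $n$, the order of magnitude cannot be improved when
$n^{2/3}\le q\le n$ and $q^{1/2}\le s\le q$.
\end{theorem}

Sharir and Solomon~\cite{SS} established \eqref{eq:main} for $m\le n^{6/7}$
and for $m\ge n^{5/3}$. For general $m$, their bound has the terms
$m^{2/5}n^{4/5}$ and $m$ multiplied by $2^{c\sqrt{\log m}}$, and they asked
whether this factor can be removed. Theorem~\ref{th:main} implies their result
and answers the question.

They also work under a weaker form of (i), and we cover it as well. Fix a
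constant $b$. Call a hyperplane or quadric $H$ \emph{$q$-restricted} if all but
at most $q$ of the lines of $L$ in $H$ lie on irreducible ruled complex
surfaces, none of them a 2-flat, of total degree at most $b\sqrt q$. (In
\cite{SS} the surfaces are components of the intersection of $H$ with a
hypersurface of degree $O(\sqrt q)$. By B\'ezout's theorem this is a special
case.)

\begin{theorem}\label{th:restr}
The bound \eqref{eq:main} remains true, with $A$ depending only on $b$, if
{\rm(i)} is replaced by the assumption that every hyperplane or quadric is
$q$-restricted.
\end{theorem}

If every point of $P$ lies on at least $r$ lines then $I(P,L)\ge rm$. Solving
\eqref{eq:main} for $m$ gives the following bound, which in~\cite{SS} carries an extra
factor and requires $r=\Omega(2^{c\sqrt{\log n}})$.

\begin{corollary}\label{co:rich}
Under the hypotheses of either theorem, for every $r\ge 2A$ the number of
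points lying on at least $r$ lines of $L$ is
\[
O\left(\frac{n^{4/3}}{r^{5/3}}+\frac{nq^{1/2}}{r^2}+\frac{ns}{r^3}
+\frac nr\right).
\]
\end{corollary}

\paragraph{Background.}
The proof in~\cite{SS} uses two polynomial partitions of different degrees and
an induction on $m$. On the zero set of a partitioning polynomial it relies on
flecnode polynomials, $u$-resultants, theorems of Landsberg and Severi, and an
incidence bound on surfaces from the companion paper~\cite{SSvar}. Solomon and
Zhang~\cite{SZ} showed that quadrics cannot be left out of (i). Guth and
Zahl~\cite{GZ} bounded the number of intersection points of curves in $\R^4$,
with an $\eps$ loss in the exponent.

Walsh~\cite{W} proved sharp incidence bounds in every dimension, in terms of
the concentration of the lines on varieties of \emph{arbitrary} degree. Tidor,
Yu and Zakharov~\cite{TYZa} recently simplified and extended his method, at a
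polylogarithmic cost, with new tools for varieties of high degree. We have not
found \eqref{eq:main} in the literature under (i) and (ii) alone. It may be
possible to extract it from that machinery, but we use none of it.

\paragraph{Overview of the proof.}
Suppose that \eqref{eq:main} fails. After one partition and some pruning, we
have a configuration with at least $k$ points on each line and at least $r$
lines through each point, lying on a hypersurface of degree much smaller than
$k$. The main step, Proposition~\ref{pr:struct}, finds a subconfiguration in a
\emph{single} hyperplane or quadric, with $k$ and $r$ reduced only by constant
factors. This contradicts Theorem~\ref{th:gk}. Since one subconfiguration is
enough, we can discard freely, and there is never a sum over components or a
remainder to pass to an induction.

The lines through a point are null directions of the second fundamental form
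there. If the form is degenerate, a Wronskian shows that a hyperplane or 2-flat
attached to the point stays fixed along the lines. If it is nondegenerate, the
lines span the tangent space. We show that every polynomial of low degree that
vanishes on the configuration must then vanish on an open piece of the
hypersurface (Lemma~\ref{le:van}). This removes the need to study surfaces
inside the hypersurface, which is where the extra factor arises in~\cite{SS}.
A count of dimensions then identifies the open piece as part of a quadric.

Several ingredients have precedents. Pruning, and differentiating a polynomial
of least degree, come from the proofs of the joints theorem~\cite{KSS,Q}. The
partitioning step follows~\cite{GK}; see also~\cite{HS}. That the tangent space
is constant along a flat line is used in~\cite{EKS,SS}. Lemma~\ref{le:van} is an
instance of the method of multiplicities~\cite{DKSS}, and is related to the
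vanishing lemmas for joints in~\cite{Zh,TYZh}. Lemmas~\ref{le:quad}
and~\ref{le:ruled} are essentially classical, and we include short proofs. As
in~\cite{SS}, we take as given Theorem~\ref{th:gk} and the partitioning theorem,
stated below as Theorem~\ref{th:part}.

\section{Algebraic Preliminaries}\label{se:alg}

Polynomials are real unless stated otherwise, and $Z(f)$ is the zero set of
$f$. We write points of $\R^4$ as $(x,w)$ with $x\in\R^3$.

\subsection{Derivatives along a hypersurface}\label{se:der}

Let $f$ have degree at most $D$, and put $X=Z(f)\setminus Z(f_w)$, where
$f_w=\partial f/\partial w$. Near each of its points, $X$ is the graph $w=u(x)$
of an analytic function. A line in $Z(f)$ through that point projects to a line
in $\R^3$, along which $u$ is affine. For a polynomial $g$, put
$\hat g(x)=g(x,u(x))$. For every multi-index $\alpha$ there is a polynomial
$g_\alpha$, the same for all points of $X$, such that
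\begin{equation}\label{eq:der}
\partial^\alpha\hat g=\hat g_\alpha/\hat f_w^{\,2|\alpha|},
\qquad \deg g_\alpha\le \deg g+2|\alpha|D .
\end{equation}
Indeed, put $\delta_ig=f_wg_{x_i}-f_{x_i}g_w$. Then
$\partial_i\hat g=\widehat{\delta_ig}/\hat f_w$, and by the quotient rule we may
take $g_0=g$ and
$g_{\alpha+e_i}=f_w\,\delta_ig_\alpha-2|\alpha|\,g_\alpha\,\delta_if_w$.

\begin{lemma}\label{le:van}
Let $P\subset X$ be finite, and let $L$ be a set of lines in $Z(f)$, each
containing at least $k$ points of $P$. Suppose that each point of $P$ lies on
three lines of $L$ with linearly independent directions. If a polynomial $g$
vanishes on $P$ and $3\deg g+4D<k$, then $g$ vanishes on a neighborhood in $X$
of each point of $P$.
\end{lemma}

\begin{proof}
Let $\mu\ge1$ be the least order of vanishing of $\hat g$ at a point of $P$. We
must show that $\mu=\infty$, so assume that it is finite. Let $\ell\in L$ and
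$|\alpha|\le 2\mu/3$. By \eqref{eq:der}, the restriction of $g_\alpha$ to
$\ell$ has at least $k$ zeros of multiplicity at least $\mu/3$, while its degree
is at most $\deg g+4\mu D/3<k\mu/3$. So it is identically zero. Thus all
derivatives of $\hat g$ of order at most $2\mu/3$ vanish along the projections
of the lines of $L$.

Take a point of $P$ at which the order is exactly $\mu$. Choose affine
coordinates in $\R^3$ so that three independent lines through this point
project to the axes. The Taylor series of $\hat g$ contains a monomial
$x_1^{\beta_1}x_2^{\beta_2}x_3^{\beta_3}$ of degree $\mu$, and we may assume that
$\beta_1\ge\mu/3$. Then $\partial_2^{\beta_2}\partial_3^{\beta_3}\hat g$ is not
identically zero on the $x_1$-axis, although $\beta_2+\beta_3\le 2\mu/3$. This
is a contradiction.
\end{proof}

\subsection{Wronskians}

\begin{lemma}\label{le:wr}
Let $a:\R\to\R^4$ be a polynomial map of degree less than $D$, and let
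$j\in\{1,2\}$. If $a(t),a'(t),\dots,a^{(j)}(t)$ are linearly dependent for at
least $3D$ values of $t$, then all values of $a$ and of its derivatives lie in
one linear subspace of dimension at most $j$.
\end{lemma}

\begin{proof}
The Wronskian of any $j+1$ coordinates of $a$ has degree less than $3D$ and at
least $3D$ zeros, so it vanishes identically. Polynomials with zero Wronskian
are linearly dependent. Hence the matrix of coefficients of $a$ has rank at most
$j$.
\end{proof}

\subsection{A characterization of quadrics}

For a function $u$ on an open subset of $\R^3$, let $d^ju_x$ be the form
$y\mapsto\partial_y^ju(x)$ of degree $j$, where $\partial_y$ is the derivative
in direction $y$. A nonzero quadratic form $\phi(y)$ divides a cubic form
$\psi(y)$ if and only if
\begin{equation}\label{eq:div}
y_1\phi,\quad y_2\phi,\quad y_3\phi,\quad \psi\quad\text{are linearly dependent},
\end{equation}
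that is, if and only if all $4\times4$ minors of their coefficient matrix
vanish.

The next lemma is a form of the theorem of Maschke, Pick and Berwald;
see~\cite{NP,NS}. The proof is in the spirit of the prolongation property of
fundamental forms~\cite{IL}.

\begin{lemma}\label{le:quad}
Let $u$ be analytic near $0\in\R^3$. Suppose that $\phi=d^2u_0$ is
nondegenerate and that $d^2u_x$ divides $d^3u_x$ for all $x$ near $0$. Then
there is a nonzero polynomial $Q$ of degree at most two with $Q(x,u(x))=0$ for
all $x$ near $0$.
\end{lemma}

\begin{proof}
Let $Q$ be any polynomial of degree at most two, and expand $h(x)=Q(x,u(x))$
into homogeneous parts $h_0+h_1+\cdots$. We claim that
\begin{equation}\label{eq:lead}
\text{if $j\ge3$ and $h_0=\dots=h_{j-1}=0$, then $\phi^{j-2}$ divides $h_j$.}
\end{equation}
Since $Q$ has no third derivatives, the chain rule expresses $d^3h_x$ as a
multiple of $d^3u_x$ plus a linear form times $d^2u_x$. So $d^2u_x$ divides
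$d^3h_x$ for $x$ near $0$. Fix any $x\in\R^3$. As $\eps\to0$ we have
$d^2u_{\eps x}\to\phi$ and $\eps^{3-j}d^3h_{\eps x}\to d^3(h_j)_x$. Condition
\eqref{eq:div} passes to the limit, so $\phi$ divides $d^3(h_j)_x$.

Hence $\partial_y^3h_j\equiv0$ for every $y\in\C^3$ with $\phi(y)=0$. For such
$y$, the polynomial $h_j(x+ty)$ has degree at most two in $t$, and so
$h_j(y+\tau x)=\tau^jh_j(x+y/\tau)$ is divisible by $\tau^{j-2}$. Thus $h_j$
vanishes to order at least $j-2$ at every point of the complex cone $\phi=0$. As
$\phi$ is irreducible, with nonzero gradient away from the origin,
\eqref{eq:lead} follows.

The polynomials $Q$ form a space of dimension $15$. Requiring
$h_0=h_1=h_2=0$ imposes at most $10$ linear conditions. By \eqref{eq:lead},
$h_3$ is then $\phi$ times a linear form, so three more conditions give $h_3=0$.
Then $h_4$ is a constant multiple of $\phi^2$, and one more condition gives
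$h_4=0$. Some $Q\ne0$ satisfies these $14$ conditions. For $j\ge5$ we have
$\deg\phi^{j-2}>j$, so \eqref{eq:lead} forces all the remaining $h_j$ to vanish.
\end{proof}

\subsection{Ruled surfaces}

This subsection is needed only for Theorem~\ref{th:restr}. The argument goes
back to Salmon; for closely related statements see~\cite{GK,Ko,SSvar}.

An irreducible ruled surface $S\subset\PP^3(\C)$ is the union of the lines of
an irreducible curve $\Gamma$ in Pl\"ucker space. The degree of $\Gamma$ is the
number of its lines that meet a general line~\cite[Chapter~4]{EH}. If $S$ is not
a plane then $\deg\Gamma\le2\deg S$. Indeed, a general line meets $S$ in
$\deg S$ general points. The second fundamental form is nonzero at each of them,
so each lies on at most two lines of $S$.

\begin{lemma}\label{le:ruled}
Let $S_1,\dots,S_t\subset\PP^3(\C)$ be distinct irreducible ruled surfaces of
total degree at most $E$, none of them a plane. One can declare at most $E$
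points and at most $3E^2$ lines \emph{exceptional} so that the following holds.
For any non-exceptional line $\ell$ and any $k$ non-exceptional points on it, at
most $k+2E$ other non-exceptional lines of $\bigcup_iS_i$ pass through these
points.
\end{lemma}

\begin{proof}
Suppose first that $S=S_i$ is neither a cone nor a quadric, and let $\Gamma$ be
as above. Call a line a \emph{directrix} of $S$ if it meets all lines of
$\Gamma$. Meeting a given line is a linear condition in Pl\"ucker coordinates,
so any other line meets at most $2\deg S$ lines of $\Gamma$. In particular,
every line of $S$ that is not in $\Gamma$ is a directrix. If two directrices
met, then by irreducibility the lines of $\Gamma$ would all pass through their
common point or all lie in their common plane, and $S$ would be a cone or a
plane. Three pairwise skew directrices would lie on a quadric, which would
contain all their transversals and hence $S$. So $S$ has at most two
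directrices.

Declare exceptional these directrices, the at most $E^2$ lines that lie on two
of the surfaces, and the apexes of the cones. A surface $S_i$ of the kind just
considered contributes at most $2\deg S_i$ lines to the count. If $S_i$ is a
cone or a quadric, a non-exceptional point lies on at most two of its lines. Such
a surface contributes at most $2\deg S_i$ lines if $\ell\not\subset S_i$, and at
most $k$ lines if $\ell\subset S_i$. The latter happens for at most one $i$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:restr}}\label{se:proof}

For real $k,r>0$, a \emph{$(k,r)$-system} is a nonempty finite set $G$ of
incidences in which every line that occurs does so at least $k$ times, and every
point that occurs does so at least $r$ times. We regard $G$ as a bipartite
graph. The lines of $G$ through a point, and the points of $G$ on a line, are
its neighbors in this graph.

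\begin{lemma}\label{le:prune}
{\rm(a)} A nonempty set of at least $kn+rm$ incidences between $m$ points and
$n$ lines contains a connected $(k,r)$-system.

{\rm(b)} If the incidences of a $(k,r)$-system are colored with $t$ colors, some
color class contains a connected $(\frac{k}{2t},\frac{r}{2t})$-system.
\end{lemma}

\begin{proof}
(a) As long as possible, delete a line with fewer than $k$ incidences or a point
with fewer than $r$. This removes fewer than $kn+rm$ incidences. Take a connected
component of what is left.

(b) A $(k,r)$-system with $m$ points and $n$ lines has at least $(kn+rm)/2$
incidences. Apply (a) to the largest color class.
\end{proof}

\subsection*{Systems on a hypersurface of low degree}

\begin{proposition}\label{pr:struct}
Let $D\ge1$, $k\ge1200D$ and $r\ge56$. Let $G$ be a $(k,r)$-system in $\R^4$
whose points lie in the zero set of a nonzero polynomial of degree at most $D$.
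Then $G$ contains a $(k/16,r/8)$-system whose points and lines all lie in one
hyperplane or quadric.
\end{proposition}

\begin{proof}
Let $f$ be a nonzero polynomial of least degree that vanishes at the points of
$G$. Since $k>D\ge\deg f$, it vanishes on the lines of $G$. It is not constant,
so after permuting coordinates $f_w$ is a nonzero polynomial. By minimality,
$f_w$ is nonzero at some point of $G$. Keep only the incidences $(p,\ell)$ with
$f_w(p)\ne0$. A surviving point loses none of its incidences. A surviving line
is not contained in $Z(f_w)$, so it loses fewer than $D$. We are left with a
$(k/2,r)$-system whose points lie in the set $X$ of Section~\ref{se:der}.

For $p\in X$, let $\Phi_p$ be the restriction of the Hessian form of $f$ at $p$
to the three-dimensional space $\nabla f(p)^\perp$. This is the second
fundamental form; in the local coordinates $x$ it is $-f_w(p)\,d^2u$. For each
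line $\ell$ of the system, fix a parametrization $p_0+tv$ and put
$a(t)=\nabla f(p_0+tv)$. At a point $p$ of the system on $\ell$, the direction
$v$ is a null vector of $\Phi_p$, and $a'$ is the Hessian matrix applied to $v$.
So $v\in\ker\Phi_p$ if and only if $a$ and $a'$ are linearly dependent at $p$.
Color the incidence $(p,\ell)$ as follows.
\begin{itemize}
\item Use color 1 if $v\in\ker\Phi_p$.
\item If $v\notin\ker\Phi_p$ and $\Phi_p$ is degenerate, then $\Phi_p$ is
indefinite of rank two, and its null vectors form two planes. Label these planes
2 and 3, arbitrarily for each $p$, and use the label of the one containing $v$.
\item Use color 4 if $\Phi_p$ is nondegenerate.
\end{itemize}
Lemma~\ref{le:prune}(b) gives a connected $(k/16,r/8)$-system $G'$ of a single
color. It has at least $75D$ points on each line and at least seven lines
through each point.

\paragraph{First case: color 1.}
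On a line $\ell$ of $G'$, the vectors $a$ and $a'$ are dependent at more than
$3D$ points. By Lemma~\ref{le:wr}, the gradients of $f$ along $\ell$ are all
parallel. The tangent hyperplanes at the points of $G'$ on $\ell$ are therefore
parallel, and they contain $\ell$, so they coincide. Since $G'$ is connected, it
lies in one hyperplane.

\paragraph{Second case: color 2 or 3.}
The lines of $G'$ through a point $p$ lie in a 2-flat $\pi_p$. The restriction
of $f$ to $\pi_p$ vanishes on at least four lines through $p$, so its
derivatives of order at most three vanish at $p$. Let $\ell$ be a line of $G'$
through $p$. For every $y$ parallel to $\pi_p$ and $i=0,1,2$, we get
$y\cdot a^{(i)}=\partial_v^i\partial_yf(p)=0$ at $p$. Thus $a,a',a''$ at $p$ lie
in the two-dimensional normal space of $\pi_p$. Moreover, $a$ and $a'$ span this
space, because the color is not 1.

This holds at more than $3D$ points of $\ell$. By Lemma~\ref{le:wr}, the span of
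$a$ and $a'$ is the same at all of them. The 2-flats $\pi_p$ along $\ell$ thus
have the same normal space and contain $\ell$, so they coincide. Since $G'$ is
connected, it lies in one 2-flat, and hence in a hyperplane.

\paragraph{Third case: color 4.}
At a point of $G'$, the function $u$ is affine along the projections of seven
lines. Their directions are seven points of the projective plane at which both
$d^2u$ and $d^3u$ vanish. The conic $d^2u=0$ is nonsingular, so any three of
these directions are independent, and $d^2u$ divides $d^3u$ by B\'ezout's
theorem.

Consider the minors in \eqref{eq:div} for $\phi=d^2u$ and $\psi=d^3u$. By
\eqref{eq:der} with $g=w$, multiplying them by $f_w^{18}$ turns them into
polynomials on $\R^4$ of degree at most $3(1+4D)+(1+6D)\le22D$. These
polynomials vanish at the points of $G'$. Since $3\cdot22D+4D<75D$,
Lemma~\ref{le:van} shows that they vanish on $X$ near each point of $G'$. Fix one
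such point $p$. Then $d^2u$ divides $d^3u$ throughout a neighborhood of $p$, and
Lemma~\ref{le:quad} gives a nonzero polynomial $Q$ of degree at most two that
vanishes on $X$ near $p$.

If $\ell$ is a line of $G'$ through $p$, all the polynomials $Q_\alpha$ of
\eqref{eq:der} vanish on a segment of $\ell$, and hence on all of $\ell$. So
$\hat Q$ has zero Taylor series at every point of $G'$ on $\ell$, and $Q$
vanishes on $X$ near these points too. Since $G'$ is connected, it lies in
$Z(Q)$.
\end{proof}

\subsection*{The partition}

\begin{theorem}[Guth and Katz~\cite{GK}; see also~\cite{KMS}]\label{th:part}
For every set $P$ of $m$ points in $\R^4$ and every integer $D\ge1$, there is a
nonzero polynomial $f$ of degree at most $D$ such that each connected component
of $\R^4\setminus Z(f)$ contains $O(m/D^4)$ points of $P$.
\end{theorem}

Suppose that \eqref{eq:main} fails with $A=4B$, where $B$ is a large constant.
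Implicit constants below do not depend on $B$. Put $I=I(P,L)$, $k=I/(4n)$ and
$r=I/(4m)$. Comparing $I$ with each of the five terms in \eqref{eq:main} gives
\begin{equation}\label{eq:par}
k^4r>B^5m,\qquad k^2r^2>B^4q,\qquad kr^2>B^3s,\qquad r>B,\qquad k>B .
\end{equation}

Apply Theorem~\ref{th:part} with $D=\lfloor k/1200\rfloor$, and call the
components \emph{cells}. Consider the incidences $(p,\ell)$ with $p\notin Z(f)$.
A line meets at most $D+1$ cells, so in at most $(D+1)n\le kn$ of these
incidences $p$ is the only point of $P\cap\ell$ in its cell. Each of the others
is determined by $p$ and a second point in the same cell. By \eqref{eq:par},
their number is $O(m^2/D^4)=O(rm/B^5)$, which is at most $rm$ for large $B$.

Since $I=2(kn+rm)$, at least $kn+rm$ incidences have their point on $Z(f)$. By
Lemma~\ref{le:prune}(a) they contain a $(k,r)$-system. By
Proposition~\ref{pr:struct}, this in turn contains a $(k/16,r/8)$-system $G$
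lying in one hyperplane or quadric $H$.

\subsection*{Systems in a hyperplane or quadric}

Project $G$ to $\R^3$ in a generic direction, so that any two, three or four
affinely independent points of $G$ remain independent. Distinct points and lines
remain distinct. Lines with coplanar images were coplanar before, since each
contains two points of $G$. So every plane contains at most $s$ of the projected
lines.

We claim that, for large $B$,
\begin{equation}\label{eq:no}
\text{$G$ contains no $(k/100,r/100)$-system with $O(q)$ lines.}
\end{equation}
Suppose that $G'$ is such a system, with $m'$ points and $n'$ lines. Then
$m'=O(|G'|/r)$ and $n'=O(|G'|/k)$. Write $(n')^{3/4}=O((n')^{1/2}q^{1/4})$ in
Theorem~\ref{th:gk}, and use \eqref{eq:par}, to get
\[
|G'|=O\left(|G'|\left[\Big(\frac{q}{k^2r^2}\Big)^{1/4}
+\Big(\frac{s}{kr^2}\Big)^{1/3}+\frac1r+\frac1k\right]\right)=O(|G'|/B).
\]
This is impossible for large $B$, and \eqref{eq:no} follows.

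Under assumption (i), $G$ itself has at most $q$ lines, contrary to
\eqref{eq:no}. This proves the upper bound in Theorem~\ref{th:main}. \qed

\paragraph{The $q$-restricted case.}
Now assume only that $H$ is $q$-restricted. A generic projection maps the ruled
surfaces in the definition to irreducible ruled surfaces that are not planes, of
total degree at most $E=b\sqrt q$. Apply Lemma~\ref{le:ruled} to them, and also
declare exceptional the at most $q$ lines of $G$ that do not lie on them. Color
each incidence of $G$ according to whether its line is exceptional, its point but
not its line is exceptional, or neither is. Lemma~\ref{le:prune}(b) gives a
$(k',r')$-system of one color, with $k'=k/96$ and $r'=r/48$.

In the first color the system has at most $q+3E^2=O(q)$ lines, contrary to
\eqref{eq:no}. In the second it has at most $E$ points, while the lines through
any one point already carry $r'(k'-1)$ points. In the third,
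Lemma~\ref{le:ruled}, applied to any line and its points, gives
$k'(r'-2)\le2E$. In the last two cases $kr=O(\sqrt q)$, contrary to
\eqref{eq:par}. This proves Theorem~\ref{th:restr}. \qed

\section{The lower bound}\label{se:low}

As in~\cite{SS}, we use higher-dimensional versions of Elekes's
grid~\cite{El}. Let $1\le s\le q\le n$. We construct sets of $O(m)$ points and
$O(n)$ lines, with $O(q)$ lines in any hyperplane or quadric and $O(s)$ lines in
any 2-flat, that attain the terms of \eqref{eq:main} up to constant factors. This
suffices, because scaling the parameters by constants changes the bound only by
a constant factor.

No hyperplane or quadric contains $15$ generic points. So $n$ generic lines
through the origin have at most $14$ lines in any hyperplane or quadric. The
origin and $m-1$ further points on one of the lines give $m+n-1$ incidences.

The other three terms are
\[
T_d=\left(m^2n^{d-1}N_d\right)^{1/(d+1)},\qquad d=2,3,4,
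\]
where $N_2=s$, $N_3=q$ and $N_4=n$. We attain $T_2$ always, $T_3$ when
$s\ge q^{1/2}$, and $T_4$ when $q\ge n^{2/3}$ and $s\ge n^{1/3}$. All these
conditions hold in the range stated in Theorem~\ref{th:main}.

We may assume that $T_d\ge m+n$. Put $K=\lceil T_d/n\rceil$ and
$\lambda=\lceil(T_d/m)^{1/(d-1)}\rceil$, and write $[N]=\{1,\dots,N\}$. In
$\R^d\subseteq\R^4$, take the points of $[K]\times[2K\lambda]^{d-1}$ and the
lines
\[
\{(t,\;t\xi+\eta):t\in\R\},\qquad \xi\in[\lambda]^{d-1},\quad
\eta\in[K\lambda]^{d-1}.
\]
There are $(K\lambda^2)^{d-1}=\Theta(N_d)$ lines, each containing $K$ of the
points. The union of $\lceil n/N_d\rceil$ generic translates of this grid has
$\Theta(m)$ points, $\Theta(n)$ lines and $\Theta(T_d)$ incidences. By
genericity, a hyperplane or quadric, and hence a 2-flat, contains lines from at
most $14$ translates. So it is enough to check a single grid.

For the lines in a 2-flat, the slopes $\xi$ are collinear and so are the
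intercepts $\eta$. There are thus at most
$K\lambda^2=O(N_d^{1/(d-1)})=O(s)$ such lines. For $d\le3$ the whole grid has
$O(q)$ lines. For $d=4$, consider the lines in $Z(Q)$, where $Q$ has degree one
or two. The top-degree part of $Q$ vanishes at $(1,\xi)$, which leaves
$O(\lambda^2)$ slopes. For each slope, some coefficient of $Q(t,t\xi+\eta)$, as a
polynomial in $t$, is a nonzero polynomial in $\eta$ of degree at most two. This
leaves $O(K^2\lambda^2)$ intercepts. Hence $Z(Q)$ contains
$O(K^2\lambda^4)=O(n^{2/3})=O(q)$ lines. This completes the proof of
Theorem~\ref{th:main}. \qed

\section{Conclusion}

Two of the questions raised in~\cite{SS} are not settled by this argument.

\smallskip\noindent
{\bf (a)} Does Corollary~\ref{co:rich} hold for every $r\ge2$? Our proof needs
seven lines through each point after pruning. For $r=2$ one also has to limit
the number of lines on doubly ruled surfaces; see~\cite{GZ,W} for results in
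this direction.

\smallskip\noindent
{\bf (b)} What replaces Proposition~\ref{pr:struct} in five and more dimensions?
Our case analysis depends on the second fundamental form having only three
variables, so that its null directions form a plane conic.

\end{document}
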